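# A nearest-point proof of the An–Neeb implicit function theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** An and Neeb proved that a complex of $C^1$-maps between Banach spaces is locally exact if its linearization is exact and has closed range. No subspace is assumed to be complemented. We replace their Newton iteration and its inductive estimates by a single comparison at an almost nearest point. The proof involves no numerical constants. It uses only the open mapping theorem, the mean value inequality and Cantor's intersection theorem.

## 1. The theorem and earlier work

Throughout, $C^1$ means continuously Fréchet differentiable.

**Theorem 1** (An–Neeb [1, Theorems 1.2 and 2.1]). *Let $X,Y,Z$ be Banach spaces, let $U\subseteq X$ and $V\subseteq Y$ be open $0$-neighborhoods, and let $\varphi:U\to V$ and $\psi:V\to Z$ be $C^1$-maps. Put $A=d\varphi(0)$ and $B=d\psi(0)$. Suppose that*

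1. $\varphi(0)=0$;
2. $\psi\circ\varphi\equiv0$;
3. $\operatorname{im}A=\ker B$;
4. $\operatorname{im}B$ *is closed.*

*Then there is a $0$-neighborhood $W\subseteq V$ such that $\psi^{-1}(0)\cap W=\varphi(U)\cap W$.*

**Earlier work.** Weil [10] proved the finite-dimensional case. His argument extends to Banach spaces when the relevant kernels and images are complemented. The case $Z=0$ is the local surjection theorem of Graves [4]. Raeburn and Taylor [9] proved a theorem of the same type for smoother maps, and Raeburn [8] proved a holomorphic lifting theorem. Mordukhovich and Wang [7] studied the related question of metric regularity of a map onto its own image.

The simplest previous proof of Theorem 1 that I know is the one in [1]. It chooses nonlinear right inverses of $A$ and $B$ and uses them to define a Newton iteration with three coupled sequences. A simultaneous induction on three explicit inequalities shows that the iterates stay in the domain and converge to a solution.

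**What is new.** The contribution of this note is a shorter proof of Theorem 1, under the same hypotheses. The idea is as follows. Given a small zero $y$ of $\psi$, take a point $\varphi(x)$ that is almost nearest to $y$. The vector $y-\varphi(x)$ joins two zeros of $\psi$, so it almost lies in $\ker B=\operatorname{im}A$. We can therefore move $\varphi(x)$ much closer to $y$. This is impossible unless $\varphi(x)=y$.

The right meaning of "almost nearest" comes from Ekeland's variational principle [2], whose short proof is included. Its use in surjection theorems is a well-known idea; see Ekeland [3] and Ioffe [6]. I have not seen it applied to Theorem 1.

Section 2 contains the whole proof, and Section 3 compares it with the original. Section 4 gives two by-products that are not stated in [1].

## 2. The proof

For vectors $p_n$ and numbers $t_n\ge0$, write $p_n=o(t_n)$ if $\|p_n\|\le\eta_nt_n$ for large $n$, where $\eta_n\to0$. Write $p_n=O(t_n)$ if the same holds with $\eta_n$ bounded. We use two textbook facts.

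**(O)** If a bounded operator between Banach spaces has closed range, there is a constant $c$ such that each $z$ in the range has a preimage of norm at most $c\|z\|$. This is the open mapping theorem.

**(M)** If $F$ is $C^1$ near $0$ and $a_n,b_n\to0$, then
$$F(a_n)-F(b_n)=dF(0)(a_n-b_n)+o(\|a_n-b_n\|).$$
This is the mean value inequality for $F-dF(0)$.

The next lemma and its proof are standard.

**Lemma** (Ekeland). *Let $(D,d)$ be a complete metric space, $f:D\to[0,\infty)$ continuous, $p\in D$ and $\varepsilon>0$. Then there is $x\in D$ with*
$$f(x)+\varepsilon d(x,p)\le f(p)\qquad\text{and}\qquad f(x)\le f(z)+\varepsilon d(z,x)\quad\text{for all }z\in D.$$

*Proof.* The set $S(a)=\{z:f(z)+\varepsilon d(z,a)\le f(a)\}$ is closed and contains $a$. By the triangle inequality, $b\in S(a)$ implies $S(b)\subseteq S(a)$. Put $a_0=p$, and choose $a_k\in S(a_{k-1})$ at which $f$ is within $1/k$ of its infimum on $S(a_{k-1})$. Every $z\in S(a_k)$ satisfies $\varepsilon d(z,a_k)\le f(a_k)-f(z)\le1/k$. By Cantor's theorem, the nested sets $S(a_k)$ meet in exactly one point $x$. Then $x\in S(p)$ and $S(x)=\{x\}$, which give the two inequalities. ∎

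**Proof of Theorem 1.** By (2), $\varphi(U)\subseteq\psi^{-1}(0)$. So if the theorem fails, there are $y_n\to0$ with $\psi(y_n)=0$ and $y_n\notin\varphi(U)$. By (1), $y_n\ne0$.

Fix a closed ball $D\subseteq U$ about $0$. Apply the Lemma with $f=\|y_n-\varphi(\cdot)\|$, $p=0$ and $\varepsilon=\varepsilon_n:=\|y_n\|^{1/2}$. It gives $x_n\in D$ with $\|x_n\|\le\varepsilon_n$ such that $u_n:=y_n-\varphi(x_n)$ satisfies
$$0<\|u_n\|\le\|y_n-\varphi(x_n+v)\|+\varepsilon_n\|v\|\qquad\text{whenever }x_n+v\in D.\tag{$*$}$$
Note that $x_n\to0$ and $u_n\to0$.

Since $\psi$ vanishes at both $y_n$ and $\varphi(x_n)$, (M) gives $Bu_n=o(\|u_n\|)$. By (4) and (O), there is $w_n=o(\|u_n\|)$ with $Bw_n=Bu_n$. By (3), $u_n-w_n$ lies in the closed subspace $\operatorname{im}A=\ker B$. Applying (O) to $A$, we get
$$u_n=Av_n+w_n\qquad\text{with}\quad v_n=O(\|u_n\|).$$

In particular $x_n+v_n\to0$, so $x_n+v_n\in D$ for large $n$. By (M),
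$$y_n-\varphi(x_n+v_n)=u_n-Av_n+o(\|v_n\|)=o(\|u_n\|).$$
Thus for $v=v_n$ the right side of $(*)$ is $o(\|u_n\|)$, a contradiction. ∎

## 3. Comparison with the original proof

The decomposition $u=Av+w$ also underlies the Newton step in [1]. There it is applied infinitely often for each $y$, and most of the proof controls the accumulated effect of these corrections. Here it is applied once for each $y$. The index $n$ only labels the supposed counterexamples, and no estimate passes from $n$ to $n+1$.

This removes four parts of the original proof:

- the coupled recursion for the iterates, residuals and corrections;
- the simultaneous induction on their sizes;
- the choice of constants and radii that keeps every iterate in the domain;
- the proof that the iterates converge to a solution.

In their place stands the Lemma. Its nested-set argument is where completeness produces a point. It involves no linear structure, no derivatives and none of the hypotheses (1)–(4).

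## 4. Two by-products

Nothing in this section is needed for Theorem 1.

### An explicit neighborhood and an error bound

The argument by contradiction does not cost any effectivity. Written with constants, the same comparison gives an explicit $W$. It also applies to points $y$ that are not zeros of $\psi$.

**Theorem 2.** *Under the hypotheses of Theorem 1, there are $C\ge1$ and a $0$-neighborhood $W\subseteq V$ such that for every $y\in W$ there is $x\in U$ with*
$$\|x\|\le6C\|y\|\qquad\text{and}\qquad\|y-\varphi(x)\|\le2C\|\psi(y)\|.$$

*Proof.* Apply (O) to $B$ and then to $A$, as above. This gives $C\ge1$ such that every $u\in Y$ can be written as
$$u=Av+w,\qquad\|v\|\le C\|u\|,\qquad\|w\|\le C\|Bu\|.$$
Put $\varepsilon=1/(6C)$. Choose an open ball $V'\subseteq V$ about $0$ on which $\psi-B$ is $\varepsilon$-Lipschitz. Choose a closed ball $D\subseteq\varphi^{-1}(V')$ about $0$, of radius $r>0$, on which $\varphi-A$ is $\varepsilon$-Lipschitz. Let $W=\{y\in V':\|y\|<\varepsilon r\}$.

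For $y\in W$, take $x$ from the Lemma with $f=\|y-\varphi(\cdot)\|$ and $p=0$. Decompose $u=y-\varphi(x)$ as $Av+w$. The first inequality of the Lemma gives
$$\varepsilon\|x+v\|\le\varepsilon\|x\|+\|u\|\le\|y\|.$$
Hence $x+v\in D$ and $\|x\|\le6C\|y\|$.

Since $\psi(\varphi(x))=0$, we have $\|Bu\|\le\|\psi(y)\|+\varepsilon\|u\|$. The second inequality of the Lemma now gives
$$\|u\|\le\|y-\varphi(x+v)\|+\varepsilon\|v\|\le\|w\|+2\varepsilon\|v\|\le C\|\psi(y)\|+3\varepsilon C\|u\|.$$
As $3\varepsilon C=1/2$, we conclude that $\|u\|\le2C\|\psi(y)\|$. ∎

### Countably many equations

The proof in Section 2 needs only convergence in $Z$, not a norm on $Z$. It therefore handles countably many equations, even if they have no common domain of definition.

**Theorem 3.** *Let $X,Y$ and $Z_1,Z_2,\dots$ be Banach spaces. Let $\varphi:U\to Y$ and $\psi_j:V_j\to Z_j$ be $C^1$-maps on open $0$-neighborhoods $U\subseteq X$ and $V_j\subseteq Y$. Suppose that $\varphi(0)=0$ and that each $\psi_j\circ\varphi$ vanishes near $0$. Suppose also that*
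$$B=(d\psi_j(0))_j:Y\to\prod_jZ_j$$
*has kernel $\operatorname{im}d\varphi(0)$ and has closed range in the product topology. Then $\varphi(U)$ contains every sufficiently small $y\in Y$ such that $\psi_j(y)=0$ for all $j$ with $y\in V_j$.*

*Proof.* Suppose that $y_n\to0$ are counterexamples, and define $x_n$ and $u_n$ as in Section 2. For fixed $j$ and large $n$, the map $\psi_j$ vanishes at both $y_n$ and $\varphi(x_n)$. By (M), $B(u_n/\|u_n\|)\to0$ in every coordinate.

By the open mapping theorem for Fréchet spaces, $B$ induces a homeomorphism $Y/\ker B\to\operatorname{im}B$. Hence $\operatorname{dist}(u_n,\ker B)=o(\|u_n\|)$, so there is $w_n=o(\|u_n\|)$ with $Bw_n=Bu_n$. The rest of the proof in Section 2 is unchanged. ∎

In exponential coordinates, this is the setting of the local rigidity theorem in [1, §5], with one equation $\psi_j$ for each defining relation of a finitely generated group. The reduction to finitely many relations made there is thus unnecessary. (When $X$ and $Y$ are also Fréchet spaces, see Hamilton [5] for a theorem under tameness and splitting hypotheses.)

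## References

1. J. An and K.-H. Neeb, *An implicit function theorem for Banach spaces and some applications*, Math. Z. **262** (2009), 627–643. Numbering refers to arXiv:math/0703710.
2. I. Ekeland, *On the variational principle*, J. Math. Anal. Appl. **47** (1974), 324–353.
3. I. Ekeland, *An inverse function theorem in Fréchet spaces*, Ann. Inst. H. Poincaré C **28** (2011), 91–105.
4. L. M. Graves, *Some mapping theorems*, Duke Math. J. **17** (1950), 111–114.
5. R. S. Hamilton, *Deformation of complex structures on manifolds with boundary I: The stable case*, J. Differential Geom. **12** (1977), 1–45.
6. A. D. Ioffe, *Metric regularity – a survey*, arXiv:1505.07920.
7. B. S. Mordukhovich and B. Wang, *Restrictive metric regularity and generalized differential calculus in Banach spaces*, Int. J. Math. Math. Sci. **2004**, no. 50, 2653–2680.
8. I. Raeburn, *An implicit function theorem in Banach spaces*, Pacific J. Math. **81** (1979), no. 2.
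9. I. Raeburn and J. L. Taylor, *Hochschild cohomology and perturbations of Banach algebras*, J. Funct. Anal. **25** (1977), 258–266.
10. A. Weil, *Remarks on the cohomology of groups*, Ann. of Math. (2) **80** (1964), 149–157.
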